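\documentclass[letterpaper,twocolumn,twoside]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\Ihat}{\hat{I}}
\newcommand{\Itrue}{I_{\rm true}}
\newcommand{\Perr}{p_{\rm err}}
\newcommand{\Ptrue}{\mathbf{P}_{\rm true}}
\newcommand{\sigmahat}{\widehat{\sigma}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\dbf}{\mathbf{d}}
\newcommand{\gbf}{\mathbf{g}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Pbf}{\mathbf{P}}

\begin{document}

\title{A Short Proof for Ranked Sparse Signal\\ Support Detection}
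\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequential orthogonal matching pursuit (SequOMP) detects the support of a
sparse vector in a single pass through its components. Fletcher, Rangan and
Goyal gave a number of noisy Gaussian measurements that suffices for SequOMP
to succeed. This paper gives a short proof of their theorem, with the same
constant. An elementary inequality shows that a missed detection, like a
false alarm, requires two independent Gaussian vectors to be unusually well
aligned. One tail bound therefore controls both kinds of error. We also show
that the original statement omits a condition, without which it is false:
with probability tending to one, the support must be no larger than the
number of measurements. Under the original hypotheses this condition is
necessary and sufficient, and it holds automatically when the signal-to-noise
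ratio grows at most polynomially.
\end{abstract}

\section{Introduction}

Many problems in communication and signal processing come down to deciding
which entries of a sparse vector $\xbf\in\R^n$ are nonzero, given only
\begin{equation}\label{eq:model}
  \ybf = \Abf\xbf + \dbf ,
\end{equation}
where $\Abf\in\R^{m\times n}$ is a known matrix and $\dbf$ is noise.
Fletcher, Rangan and Goyal~\cite{FRG11} studied this question when each entry
is active with probability $\lambda$ and the detector knows how the entries
would rank in power if active. Their algorithm, \emph{sequential orthogonal
matching pursuit} (SequOMP), tests the columns of $\Abf$ one at a time and
projects out each column that it accepts. Their main result
\cite[Thm.~1]{FRG11} states that about $\lambda n + 2L/\gamma$ measurements
suffice. Here $\gamma$ is the smallest signal-to-interference and noise ratio
met during the pass, and $L$ is a logarithmic factor.

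The purpose of this paper is to give a simpler proof of that theorem and, in
doing so, to determine exactly when it holds. We show the following:
\begin{itemize}
\item \emph{One tail bound suffices.} Two Gaussian vectors with correlation
coefficient $c\geq0$ can be built from two independent ones in such a way that
the absolute sample correlations of the two pairs always add up to at least
$c$. This turns a missed detection into an event of the same form as a false
alarm. No norm has to be estimated at any point.
\item \emph{The statement needs one correction.} As printed, the theorem is
false for some sequences with very high signal-to-noise ratio (SNR), because
the support can have more than $m$ elements. We give a counterexample and the
exact condition that excludes this. The theorem is thus proved in every case
in which its conclusion is true.
\end{itemize}

\subsection{Related Work}

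The only earlier treatments of the theorem known to us are \cite{FRG11} and
its precursor for complex-valued random access channels~\cite{FRG09a}. The
argument in \cite{FRG11} adapts an analysis of thresholding~\cite{FRG09b}. It
splits the test statistic of an active component into two norms and a
normalized cross term, controls each uniformly with limit results for
chi-squared and beta variables, and recombines them through chains of limits
in probability. It uses nine lemmas, five of them stated without proof. Our
argument uses one lemma, proved in full, together with the inequalities of
Chebyshev and Hoeffding.

Three steps come from \cite{FRG11}: the comparison with a detector that is
told the correct earlier decisions, the observation that its residuals are
conditionally Gaussian, and the use of Hoeffding's
inequality~\cite{Hoeffding} on the interference power. All three are carried
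out here. What we replace is the analysis of the test statistic.

That replacement has classical sources. Part~(a) of Lemma~\ref{lem:corr} is a
form of the usual bound on the measure of a spherical cap; see,
e.g.,~\cite{Ball}. The identities behind part~(b) are a pathwise form of a
fact that goes back to Fisher~\cite{Fisher} and Pitman~\cite{Pitman}: when two
Gaussian variables have equal variances, the natural estimate of their
correlation reduces exactly to the uncorrelated case. Other concentration
estimates for sample correlations and cosine similarities appear in
\cite{Salnikov,Tadic}; we do not use them.

\subsection{Paper Organization}

Section~\ref{sec:problem} fixes the model and notation.
Section~\ref{sec:somp} describes SequOMP, states the theorem, and explains the
correction. It also gives a corollary for ranked power profiles.
Section~\ref{sec:concl} concludes, and the proofs are in the Appendix.

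\section{Problem Formulation}\label{sec:problem}

We use the model of \cite{FRG11}. In (\ref{eq:model}), the entries of $\Abf$
and of $\dbf\in\R^m$ are i.i.d.\ $\mathcal{N}(0,1/m)$, and $\abf_j$ denotes
column $j$ of $\Abf$. The signal has entries $x_j=b_js_j$. The $s_j$ are
deterministic and nonzero, and the $b_j$ are i.i.d.\ Bernoulli($\lambda$)
variables, independent of $\Abf$ and $\dbf$. The numbers $p_j=s_j^2$ form the
\emph{power profile}, and $\SNR=\lambda\sum_jp_j$. The support and its size
are
\[
  \Itrue=\{\,j : b_j=1\,\}, \qquad K=|\Itrue| .
\]
Thus $K$ is binomial with mean $\lambda n$ and variance $\lambda(1-\lambda)n$.

\begin{definition}
Let $m$, $\lambda$ and $\{s_j\}$ depend on $n$. A detector with output $\Ihat$
achieves \emph{asymptotic reliable detection} if
$\Perr=\Pr(\Ihat\neq\Itrue)$ tends to zero as $n\to\infty$. The probability is
over $\Abf$, $\dbf$ and $\bbf$.
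\end{definition}

Components are indexed in the order in which they are tested. The mean power
of the noise and of the components that follow component $\ell$ is
\[
  \sigmahat^2(\ell)=1+\lambda\sum_{j>\ell}p_j .
\]
The \emph{minimum signal-to-interference and noise ratio} $\gamma$ and the
logarithmic factor $L$ are
\begin{align*}
  \gamma &= \min_{1\leq\ell\leq n} p_\ell/\sigmahat^2(\ell),\\
  L &= \Bigl[\sqrt{\log((1-\lambda)n)}+\sqrt{\log(\lambda n)}\Bigr]^2 .
\end{align*}
Finally, the absolute sample correlation of two vectors is
\[
  C(\ubf,\vbf)=\frac{|\ubf'\vbf|}{\|\ubf\|\,\|\vbf\|},
\]
with $C(\ubf,\vbf)=0$ if either vector is zero.

\section{Sequential Orthogonal Matching Pursuit}\label{sec:somp}

\subsection{Algorithm}

SequOMP has one parameter, a threshold $\mu>0$. It starts from
$\Ihat=\emptyset$ and performs these steps for $j=1,\ldots,n$:
\begin{enumerate}
\item Let $\Pbf(j)$ be the orthogonal projection onto the orthogonal
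complement of $\{\abf_i : i\in\Ihat\}$.
\item Compute $\rho(j)=C\bigl(\Pbf(j)\abf_j,\Pbf(j)\ybf\bigr)^2$.
\item Add $j$ to $\Ihat$ if $\rho(j)>\mu$.
\end{enumerate}
The output is the final set $\Ihat$.

\subsection{Performance}

Hypotheses (\ref{eq:limits})--(\ref{eq:meas}) below are exactly those of
\cite[Thm.~1]{FRG11}. That theorem asserts the conclusion of part~(a), for
some thresholds not depending on the power profile, without assuming
(\ref{eq:fit}).

\begin{theorem}\label{thm:main}
Suppose that the deterministic sequences $\lambda$, $m$ and $\{p_j\}$ satisfy
\begin{gather}
  m-\lambda n,\ \ \lambda n,\ \ (1-\lambda)n\ \to\ \infty,
  \qquad \gamma\to0, \label{eq:limits}\\
  \kappa_n:=\max_{1\leq i<n}\ \frac{\log n}{\sigmahat^{4}(i)}
     \sum_{j>i}p_j^2\ \to\ 0, \label{eq:tech}
\end{gather}
and, for some fixed $\delta>0$,
\begin{equation}\label{eq:meas}
  m\ \geq\ \frac{2(1+\delta)L}{\gamma}+\lambda n .
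\end{equation}
\begin{itemize}
\item[(a)] If
\begin{equation}\label{eq:fit}
  \frac{m-\lambda n}{\sqrt{\lambda(1-\lambda)n}}\ \to\ \infty ,
\end{equation}
then SequOMP achieves asymptotic reliable detection with the thresholds
\begin{equation}\label{eq:mu}
  \mu=\frac{2\sqrt{1+\delta}\,\log((1-\lambda)n)}{m-\lambda n},
\end{equation}
which do not depend on the power profile.
\item[(b)] If (\ref{eq:fit}) fails, then SequOMP does not achieve asymptotic
reliable detection with any sequence of thresholds.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:outline}--\ref{app:errors} for part~(a) and
Appendix~\ref{app:nec} for part~(b).
\end{IEEEproof}

Condition (\ref{eq:fit}) asks that $m$ exceed the mean of $K$ by a growing
number of standard deviations. Under (\ref{eq:limits}), it is equivalent to
$\Pr(K\leq m)\to1$. The original proof uses it implicitly:
\cite[Lemma~6]{FRG11} asserts that the dimension left after all cancellations
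is asymptotic to $m-\lambda n$, and this is true only under (\ref{eq:fit}).

\subsection{Why the Correction Is Needed}

Hypotheses (\ref{eq:limits})--(\ref{eq:meas}) do not imply (\ref{eq:fit}).
Take $\lambda=1/2$, $\delta=1$, $\alpha=n^{-1/4}$, and
\[
  p_j=\alpha(1+\alpha/2)^{n-j},\qquad
  m=\Bigl\lceil \tfrac n2+16\,n^{1/4}\log\tfrac n2\Bigr\rceil .
\]
This is an instance of the optimal exponential profile of \cite{FRG11}.
Summing the geometric series gives $\sigmahat^2(\ell)=(1+\alpha/2)^{n-\ell}$,
so $\gamma=\alpha$. Since $L=4\log(n/2)$, both (\ref{eq:limits}) and
(\ref{eq:meas}) hold. So does (\ref{eq:tech}), because
\[
  \sum_{j>i}p_j^2\ \leq\ p_i\sum_{j>i}p_j\ \leq\ 2\alpha\,\sigmahat^4(i).
\]
However, $m=n/2+o(\sqrt n)$, so $\Pr(K>m)\to1/2$. SequOMP accepts only
linearly independent columns, hence at most $m$ of them. Therefore
$\liminf\Perr\geq1/2$ for all thresholds.\footnote{The example does not rely
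on our convention for $0/0$. If an index were accepted whenever its
correlation is undefined, SequOMP would fail when $K>m$ and $b_n=0$. That
event has probability tending to $1/4$.}

\subsection{When the Correction Is Automatic}

Such examples require an enormous SNR. By the definition of $\gamma$,
\[
  \sigmahat^2(\ell-1)=\sigmahat^2(\ell)+\lambda p_\ell
  \geq(1+\lambda\gamma)\,\sigmahat^2(\ell).
\]
Since $\sigmahat^2(0)=1+\SNR$ and $\sigmahat^2(n)=1$, it follows that
\[
  \log(1+\SNR)\geq n\log(1+\lambda\gamma)\geq\lambda\gamma n/2
\]
once $\gamma\leq1$. Also $L\geq\log(n/2)$, so (\ref{eq:meas}) gives
\[
  \frac{m-\lambda n}{\sqrt{\lambda(1-\lambda)n}}
  \ \geq\ \frac{\sqrt{\lambda n}\,\log(n/2)}{\log(1+\SNR)} .
\]
Thus (\ref{eq:fit}) follows from the original hypotheses whenever
$\log(1+\SNR)=o(\sqrt{\lambda n}\log n)$. In particular, the theorem of
\cite{FRG11} holds exactly as printed if the SNR is bounded by a power of $n$.
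This includes fixed SNR, and also the scaling $\SNR=\Theta(\lambda n)$ from
which \cite{FRG11} obtains detection with $m=O(\lambda n)$.

\subsection{Known Conditional Ranks}

The case $i=n-1$ of (\ref{eq:tech}) forces $p_n\to0$, so
Theorem~\ref{thm:main} does not cover even the profile $p_j\equiv1$. When
components are tested from strongest to weakest, our proof gives the scaling
law derived for that order in \cite[Sec.~IV-C]{FRG11} with no such
restriction.

\begin{corollary}\label{cor:rank}
Suppose that $p_1\geq\cdots\geq p_n$, that $\lambda n$ and $(1-\lambda)n$ tend
to infinity, and that, for some fixed $\delta>0$,
\begin{equation}\label{eq:rank}
  m\ \geq\ 2(1+\delta)\,(\lambda n+1/p_n)\,L+\lambda n .
\end{equation}
Then SequOMP with the thresholds (\ref{eq:mu}) achieves asymptotic reliable
detection.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:rank}.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

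Both kinds of SequOMP error are governed by the sample correlation of two
independent Gaussian vectors. Avoiding all false alarms costs a margin
proportional to $\sqrt{\log((1-\lambda)n)}$, and avoiding all missed
detections costs one proportional to $\sqrt{\log(\lambda n)}$. The two margins
add, which explains the form of $L$. Under the hypotheses of Fletcher, Rangan
and Goyal, the only remaining obstacle to reliable detection is a support
larger than the number of measurements.

\appendix[Proofs]

\subsection{Proof Outline}\label{app:outline}

Take $n$ large enough that $\lambda n$ and $(1-\lambda)n$ exceed one. Write
$M=m-\lambda n$, and define $\epsilon>0$ by $(1+\epsilon)^4=1+\delta$. The two
margins are
\begin{align*}
  t_0&=(1+\epsilon)\sqrt{2\log((1-\lambda)n)/M},\\
  t_1&=(1+\epsilon)\sqrt{2\log(\lambda n)/M}.
\end{align*}
Then $\mu=t_0^2$ and
\begin{equation}\label{eq:sum}
  (t_0+t_1)^2=2(1+\epsilon)^2L/M .
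\end{equation}

Let $\Ptrue(j)$ be the orthogonal projection onto the orthogonal complement of
$\{\abf_i : i<j,\ b_i=1\}$, and put
\[
  R_j=C\bigl(\Ptrue(j)\abf_j,\ \Ptrue(j)\ybf\bigr).
\]
If the first $j-1$ decisions of SequOMP are correct, then $\rho(j)=R_j^2$. By
considering the first wrong decision, we see that an error requires, for some
$j$, either
\begin{itemize}
\item a \emph{false alarm}: $b_j=0$ and $R_j>t_0$; or
\item a \emph{missed detection}: $b_j=1$ and $R_j\leq t_0$.
\end{itemize}

Define the following functions of $\bbf$:
\[
  \sigma^2(j)=1+\sum_{i>j}b_ip_i,\qquad
  c_j=\frac{|x_j|}{\sqrt{x_j^2+\sigma^2(j)}} .
\]
Call $\bbf$ \emph{typical} if
\begin{gather}
  m-K-1\ \geq\ M/(1+\epsilon), \label{eq:T1}\\
  c_j\ \geq\ t_0+t_1\quad\text{for all } j\in\Itrue. \label{eq:T2}
\end{gather}
Appendix~\ref{app:corr} proves a tail bound for sample correlations.
Appendix~\ref{app:typical} shows that $\bbf$ is typical with probability
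tending to one. Appendix~\ref{app:errors} applies the tail bound to each $R_j$
for typical $\bbf$.

\subsection{Correlations of Gaussian Vectors}\label{app:corr}

\begin{lemma}\label{lem:corr}
Let $\ubf,\vbf\in\R^r$ with $r\geq2$. Suppose that the pairs $(u_i,v_i)$ are
i.i.d., zero-mean and jointly Gaussian, with positive variances and with
correlation coefficient of absolute value $c<1$. Then, for all $t\geq0$:
\begin{itemize}
\item[(a)] if $c=0$, then $\Pr\bigl(C(\ubf,\vbf)\geq t\bigr)\leq
e^{-(r-1)t^2/2}$;
\item[(b)] in all cases, $\Pr\bigl(C(\ubf,\vbf)\leq c-t\bigr)\leq
e^{-(r-1)t^2/2}$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Multiplying $\ubf$ or $\vbf$ by a nonzero scalar does not change $C$. We may
therefore assume unit variances and correlation coefficient $c\geq0$.

(a) Condition on $\vbf$ and rotate it onto the first axis. Then
$C(\ubf,\vbf)^2$ is distributed as $u_1^2/(u_1^2+W)$, where
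$W=u_2^2+\cdots+u_r^2$. For $t\geq1$ the probability is zero. For $t<1$, put
$s=t^2/(1-t^2)$. The Gaussian bound $\Pr(|u_1|\geq z)\leq e^{-z^2/2}$ gives
\begin{align*}
  \Pr(u_1^2\geq sW)&\leq\Exp\,e^{-sW/2}=(1+s)^{-(r-1)/2}\\
  &=(1-t^2)^{(r-1)/2}\leq e^{-(r-1)t^2/2}.
\end{align*}

(b) Choose $\phi$ with $\sin2\phi=c$. Given independent standard Gaussian
vectors $\gbf,\hbf\in\R^r$, we can realize the pair as
\[
  \ubf=\gbf\cos\phi+\hbf\sin\phi,\qquad
  \vbf=\gbf\sin\phi+\hbf\cos\phi .
\]
With $N=\frac12(\|\gbf\|^2+\|\hbf\|^2)$, expansion gives
\[
  \ubf'\vbf=cN+\gbf'\hbf,\qquad
  \tfrac12\bigl(\|\ubf\|^2+\|\vbf\|^2\bigr)=N+c\,\gbf'\hbf .
\]
Let $\tau=C(\ubf,\vbf)\in[0,1]$. By the inequality of arithmetic and geometric
means, $\ubf'\vbf\leq\frac\tau2(\|\ubf\|^2+\|\vbf\|^2)$, and likewise
$|\gbf'\hbf|\leq C(\gbf,\hbf)N$. Substituting the two identities into the
first inequality and then using the second, we obtain
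\[
  (c-\tau)N\ \leq\ -(1-c\tau)\,\gbf'\hbf\ \leq\ C(\gbf,\hbf)\,N .
\]
Since $N>0$ almost surely,
\[
  C(\ubf,\vbf)+C(\gbf,\hbf)\ \geq\ c .
\]
Hence $C(\ubf,\vbf)\leq c-t$ implies $C(\gbf,\hbf)\geq t$, and part~(a)
applies to $\gbf$ and $\hbf$.
\end{IEEEproof}

\subsection{Typical Supports}\label{app:typical}

Condition (\ref{eq:T1}) fails only if
$K-\lambda n>\epsilon M/(1+\epsilon)-1$. Since $M\to\infty$, Chebyshev's
inequality bounds the probability of this by $O(\lambda(1-\lambda)n/M^2)$,
which tends to zero by (\ref{eq:fit}).

For (\ref{eq:T2}) we use Hoeffding's inequality \cite[Thm.~2]{Hoeffding}: a
sum of independent variables with values in intervals $[0,p_i]$ exceeds its
mean by $s>0$ or more with probability at most $\exp(-2s^2/\sum_ip_i^2)$.
Apply it to $\sigma^2(j)$, whose mean is $\sigmahat^2(j)$, with
$s=\epsilon\,\sigmahat^2(j)$. By (\ref{eq:tech}), a union bound over $j<n$,
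and the equality $\sigma^2(n)=\sigmahat^2(n)$,
\[
  \Pr\bigl(\sigma^2(j)>(1+\epsilon)\sigmahat^2(j)\text{ for some }j\bigr)
  \leq n^{1-2\epsilon^2/\kappa_n}\to0 .
\]
Outside this event, and once $\gamma\leq\epsilon$, every $j\in\Itrue$
satisfies
\[
  \frac1{c_j^2}=1+\frac{\sigma^2(j)}{p_j}
  \leq1+\frac{1+\epsilon}{\gamma}
  \leq\frac{(1+\epsilon)^2}{\gamma}
  \leq\frac{1}{(t_0+t_1)^2},
\]
where the last step is (\ref{eq:meas}) combined with (\ref{eq:sum}). This is
(\ref{eq:T2}).

\subsection{False Alarm and Missed Detection Probabilities}\label{app:errors}

Fix $j$ and a typical $\bbf$, and condition also on
$\abf_1,\ldots,\abf_{j-1}$. This fixes $\Ptrue(j)$, whose rank $r$ is at least
$m-K$. By (\ref{eq:T1}), $r-1\geq M/(1+\epsilon)>0$. The projection removes
all earlier active columns, so
\[
  \Ptrue(j)\ybf=\Ptrue(j)(x_j\abf_j+\wbf),\quad
  \wbf=\dbf+\sum_{i>j}x_i\abf_i .
\]
Under the conditioning, $\abf_j\sim\mathcal N(0,\Ibf/m)$ and
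$\wbf\sim\mathcal N(0,\sigma^2(j)\Ibf/m)$ are independent. In an orthonormal
basis of the range of $\Ptrue(j)$, the vectors $\Ptrue(j)\abf_j$ and
$\Ptrue(j)\ybf$ therefore satisfy the hypotheses of Lemma~\ref{lem:corr} with
$c=c_j$.

If $b_j=0$, then $c_j=0$, and part~(a) of the lemma gives
\[
  \Pr(R_j>t_0\mid\bbf)\leq e^{-Mt_0^2/(2+2\epsilon)}
  =((1-\lambda)n)^{-1-\epsilon}.
\]
If $b_j=1$, then $t_0\leq c_j-t_1$ by (\ref{eq:T2}), and part~(b) gives
\[
  \Pr(R_j\leq t_0\mid\bbf)\leq e^{-Mt_1^2/(2+2\epsilon)}
  =(\lambda n)^{-1-\epsilon}.
\]
There are $n-K$ indices of the first kind and $K$ of the second. Summing over
$j$ and averaging over $\bbf$, with $\Exp K=\lambda n$, yields
\begin{equation}\label{eq:final}
  \Perr\leq\Pr(\bbf\text{ not typical})
  +((1-\lambda)n)^{-\epsilon}+(\lambda n)^{-\epsilon}.
\end{equation}
All three terms tend to zero, which proves Theorem~\ref{thm:main}(a).

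\subsection{Necessity of the Added Condition}\label{app:nec}

SequOMP accepts $j$ only if $\Pbf(j)\abf_j\neq0$. The accepted columns are
thus linearly independent, and $\Perr\geq\Pr(K>m)$ for every threshold.

If (\ref{eq:fit}) fails, then $m-\lambda n\leq B\sqrt{\lambda(1-\lambda)n}$
along a subsequence, for some constant $B$. The variance of $K$ is at least
$\frac12\min\{\lambda n,(1-\lambda)n\}$, which tends to infinity. By the
central limit theorem for binomial variables,
$(K-\lambda n)/\sqrt{\lambda(1-\lambda)n}$ then converges in distribution to a
standard Gaussian $Z$. Along the subsequence,
$\liminf\Pr(K>m)\geq\Pr(Z>B)>0$. This proves Theorem~\ref{thm:main}(b).

\subsection{Proof of Corollary~\ref{cor:rank}}\label{app:rank}

The derivation of (\ref{eq:final}) did not use (\ref{eq:tech}) or
(\ref{eq:meas}), so it is enough to check that $\bbf$ is typical with
probability tending to one. By (\ref{eq:rank}), $M\geq\lambda n$ for large
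$n$. Chebyshev's inequality then shows that (\ref{eq:T1}) and
$K\leq(1+\epsilon)\lambda n$ both hold with probability tending to one. In
that case, since the profile is nonincreasing, every $j\in\Itrue$ satisfies
\begin{align*}
  \frac1{c_j^2}&=\frac{1+\sum_{i\geq j}b_ip_i}{p_j}\leq\frac1{p_n}+K\\
  &\leq(1+\epsilon)\Bigl(\frac1{p_n}+\lambda n\Bigr)
  \leq\frac1{(t_0+t_1)^2},
\end{align*}
by (\ref{eq:rank}) and (\ref{eq:sum}). This is (\ref{eq:T2}).

\end{document}
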